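# Second order rigidity of linear sections of homogeneous varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Z$ be a Grassmannian $G(2,m)$ with $m\ge5$, the spinor tenfold, or the Cayley plane. Landsberg proved that $Z$ is determined by its projective second fundamental form. We extend this to linear sections. If the second fundamental form of a complex submanifold at a general point is that of a linear section of $Z$, with smooth base locus and within an explicit range of codimensions, then the submanifold is itself a linear section. Among base loci of positive dimension the range is exact. For the Cayley plane it reaches codimension nine, where the base locus is a canonical curve of genus seven. We deduce the complete list of smooth, linearly normal varieties that are rigid at order two. Two of them are not homogeneous.

---

A few homogeneous varieties can be recognized from two derivatives at a general point. We show that the same data recognize their linear sections, which in general have moduli and few symmetries.

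We work over $\mathbb C$. A *patch* is a connected, locally closed complex submanifold $X$ of a projective space that lies in no hyperplane. A point is *general* if the integer valued differential invariants are constant near it. We write $|II_{X,x}|\subset S^2T_x^*X$ for the vector space of quadrics defined by the second fundamental form. Its common zeros are the *asymptotic directions*.

Let $Z$ be one of the minimally embedded varieties in the table below, and let $T$ be its tangent space at a point. Then $|II_Z|=I_2(\mathcal C)$, the space of quadrics containing a variety $\mathcal C\subset\mathbb PT$. The last row defines an integer $c(Z)$.

| $Z$ | $G(2,5)$ | $G(2,m),\ m\ge6$ | $\mathbb S_5\subset\mathbb P^{15}$ | $\mathbb{OP}^2\subset\mathbb P^{26}$ |
|---|---|---|---|---|
| $\mathcal C$ | $\mathbb P^1\times\mathbb P^2$ | $\mathbb P^1\times\mathbb P^{m-3}$ | $G(2,5)$ | $\mathbb S_5$ |
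| $c(Z)$ | $1$ | $2$ | $4$ | $9$ |

A *transverse section of codimension $c$* is a nonempty transverse intersection $\Sigma=\mathcal C\cap\mathbb PW\subset\mathbb PW$, where $W\subset T$ has codimension $c$. We say that $X$ has *type $(Z,c)$* at $x$ if $|II_{X,x}|$ is isomorphic to $I_2(\Sigma)$ for such a $\Sigma$. We say that $X$ *is a linear section of $Z$* if its ambient space embeds linearly in that of $Z$ and, near a general point of $X$, meets $Z$ transversally and exactly in $X$. Must a patch of type $(Z,c)$ be a linear section of $Z$?

**Theorem 1.** *If a patch $X$ has type $(Z,c)$ at a general point, and $c\le c(Z)$, then $X$ is a linear section of $Z$ of codimension $c$.*

Only two integers are required to be locally constant: the dimensions in degrees two and three of the ideal generated by $|II|$. The section $\Sigma$ may vary with the point, and we do not assume that $X$ contains any lines.

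For example, suppose that $|II|$ at a general point consists of the quadrics through a smooth quintic del Pezzo surface. Then $X$ is a linear section of $\mathbb S_5$. By a theorem of Mukai [Mu], a canonical curve of genus seven with no $g^1_4$ is a transverse section of $\mathbb S_5$. So if $|II|$ consists of the quadrics through such a curve, then $X$ is a linear section of the Cayley plane.

**Theorem 2.** *Let $\Sigma$ be any transverse section of positive dimension and of codimension $c>c(Z)$. There is a patch $X$ of type $(Z,c)$ at every point, with $|II_{X,x}|\simeq I_2(\Sigma)$ at some point, which is not a linear section of $Z$.*

In three borderline cases, a single third order condition restores the conclusion.

**Theorem 3.** *Let $(Z,c)$ be $(G(2,5),2)$, $(\mathbb S_5,5)$ or $(\mathbb{OP}^2,10)$, so that $\Sigma$ is a twisted cubic, an elliptic normal quintic, or a set of twelve points. A patch of type $(Z,c)$ at every point is a linear section of $Z$ if and only if its Fubini cubic form vanishes on all asymptotic directions.*

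For the graph of a map $f$, the condition says that $\partial_v^2f(x)=0$ implies $\partial_v^3f(x)=0$.

A variety $M$ is *rigid at order two* if every patch with the same second fundamental form at a general point is projectively equivalent to an open subset of $M$.

**Theorem 4.** *A smooth, nondegenerate, linearly normal projective variety is rigid at order two if and only if it is one of the following:*

1. *a linear space, $\mathbb P^a\times\mathbb P^b$ with $a,b\ge2$, $G(2,m)$ with $m\ge5$, $\mathbb S_5$, or $\mathbb{OP}^2$, minimally embedded;*
2. *the smooth hyperplane section of $G(2,5)$ or of $\mathbb S_5$.*

**Earlier work.** Griffiths and Harris [GH] conjectured that $\mathbb P^2\times\mathbb P^2$ is rigid at order two. Landsberg [L1] proved this for $\mathbb P^a\times\mathbb P^b$ with $a,b\ge2$, for $G(2,m)$ with $m\ge6$, and for $\mathbb{OP}^2$. He added $G(2,5)$ and $\mathbb S_5$ in [L2]. Thus the case $c=0$ of Theorem 1, and the rigidity of the varieties in Theorem 4(1), are known.

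Hwang and Yamaguchi [HY] characterized Hermitian symmetric spaces of higher rank by all their fundamental forms. Landsberg and Robles [LR1, LR2] treated further homogeneous varieties at higher order, and showed that $\mathbb P^1\times\mathbb P^b$ is not rigid at order two. These papers compare $X$ with one homogeneous model, whereas Theorem 1 compares it with a family. Theorem 4 also rests on classification theorems of Ionescu and Russo [IR] and of Fu and Hwang [FH].

Theorem 1 gives new information on homogeneous varieties too. The variety $F_4/P_4$ and the symplectic Grassmannians of lines in $\mathbb P^{2l-1}$, $l\ge3$, are hyperplane sections of $\mathbb{OP}^2$ and $G(2,2l)$. There are finitely many orbits of hyperplanes in each case. So only finitely many varieties share their second fundamental forms, and they are *quasi-rigid* at order two in the sense of [LR1].

**The origin of the counterexamples.** The examples for the twisted cubic and the elliptic quintic were suggested by the Lee–Yang minimal model of the Virasoro algebra. They are modeled on the spaces of coinvariants studied by Feigin and Frenkel [FF] and on the differential equation satisfied by the characters [MMS]. We verify them directly.

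**What remains open.** We do not treat isomorphic projections in Theorem 4. We also do not know whether $9$ can be replaced by $10$ in Theorem 1. By Theorem 3, this comes down to the following question.

**Question 5.** *If $X^6\subset\mathbb P^{16}$ has type $(\mathbb{OP}^2,10)$ at every point, must its Fubini cubic form vanish on the twelve asymptotic directions?*

## Proofs

We write $X$ as a graph and compare its Taylor series with those of linear sections of $Z$. The linear syzygies of $|II|$ constrain the first term in which two such series differ. We solve the constraints on the blow-up of $\mathbb PW$ along $\Sigma$.

Hats denote affine cones. A homogeneous polynomial map and its polarization are denoted by the same letter.

**The models.** The variety $Z\subset\mathbb P(\mathbb C\oplus T\oplus N)$ is the closure of the graph of a quadratic map $q:T\to N$. The components of $q$ generate the ideal of $\mathcal C$. In each case there are also a bilinear map $T\times N\to P$, written $x\cdot y$, a smooth variety $Y\subset\mathbb PN$, and an integer $r$.

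- For $G(2,m)$, let $\dim U=m-2$, $T=U\oplus U$, $N=\Lambda^2U$ and $q(x)=x_1\wedge x_2$. Put $x\cdot y=(x_1\wedge y,x_2\wedge y)$, $Y=G(2,U)$ and $r=4$.
- For $\mathbb S_5$, let $\dim U=5$, $T=\Lambda^2U$, $N=\Lambda^4U\simeq U^*$ and $q(x)=x\wedge x$. Let $x\cdot y\in U$ be the contraction, $Y=\mathbb P^4$ and $r=6$.
- For $\mathbb{OP}^2$, let $N=\mathbb C^{10}$, let $T,P$ be the half-spin representations, and let $q$ be the equivariant quadratic map. Let $x\cdot y$ be Clifford multiplication, $Y$ the quadric $Q^8$, and $r=8$.

The following standard facts can be checked on one representative of each orbit.

**(a)** We have $x\cdot q(x)=0$, and therefore $2x\cdot q(x,u)=-u\cdot q(x)$. If $q(x)\ne0$, then $x\cdot y=0$ only for $y\in\mathbb Cq(x)$.

**(b)** For $y\ne0$, the space $\mathcal S_y=\{x:x\cdot y=0\}$ has dimension $r$ if $y\in\hat Y$ and is zero otherwise.

**(c)** If $q(x)\ne0$, then $q(x,T)$ is the tangent space to $\hat Y$ at $q(x)$. The ideal of $Y$ is generated by quadrics.

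Fix a transverse section $\Sigma=\mathcal C\cap\mathbb PW$. Since $\mathcal C$ is arithmetically Cohen–Macaulay, the components of $q|_W$ are independent and generate the ideal of $\Sigma$. For the same reason, the Hilbert function of $\Sigma$ depends only on $c$, and $\Sigma$ is connected if its dimension is positive. Note that $\Sigma$ spans $\mathbb PW$ and has codimension at least two in it.

A nonzero cubic *prolongs* a space of quadrics if all its first derivatives lie in that space. The first lemma goes back to É. Cartan.

**Lemma 6.** *Suppose that $\dim|II_X|$ is constant near $x$ and that no cubic prolongs $|II_{X,x}|$. Then the patch $X$ has codimension $\dim|II_{X,x}|$.*

*Proof.* Write $X$ as the graph of $(f,f')$, where the quadratic parts of the components of $f$ form a basis of $|II_{X,x}|$ and $f'$ vanishes to order three. Suppose $f'$ has a component. This component is nonzero, and its Hessian is a holomorphic combination of the Hessians of the components of $f$. Let $C$ be its lowest term, of degree $d$. Then the Hessian of $C$ at every point lies in $|II_{X,x}|$. A nonzero derivative of $C$ of order $d-3$ prolongs $|II_{X,x}|$, a contradiction. ∎

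Conversely, if $C$ prolongs the components of a quadratic map $Q$, the graph of $(Q,C)$ has the same second fundamental form as the graph of $Q$ at every point. Its span is larger.

From here through Proposition 10, assume that
$$c\le2\ \text{ for }G(2,m),\qquad c\le5\ \text{ for }\mathbb S_5,\qquad c\le10\ \text{ for }\mathbb{OP}^2 .$$
This covers Theorems 1 and 3. We call $(\mathbb S_5,5)$ the *elliptic case*.

**The blow-up.** Put $\Gamma=\{([x],[y])\in\mathbb PT\times Y:x\cdot y=0\}$. By (b), it is the bundle of lines in a vector bundle $\mathcal S$ of rank $r$ on $Y$. By (a), it is the closure of the graph of $q$, and so it is the blow-up of $\mathbb PT$ along $\mathcal C$. This description is classical; see [FH, §3].

By transversality, the preimage $\Gamma_W$ of $\mathbb PW$ is the blow-up of $\mathbb PW$ along $\Sigma$. Write $\mathcal O(a,b)$ for the restriction of $\mathcal O_{\mathbb PT}(a)\boxtimes\mathcal O_Y(b)$. Forms of degree $d$ on $W$ that vanish to order $e$ along $\Sigma$ are the sections of $\mathcal O(d-2e,e)$ on $\Gamma_W$.

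The spaces $\mathcal B_y=T\cdot y$ form a subbundle of $P\otimes\mathcal O_Y$, and there is an exact sequence
$$0\to\mathcal S(1)\to T\otimes\mathcal O_Y(1)\to\mathcal B(2)\to0 .$$
In the three cases, $\mathcal S$ is two copies of the tautological bundle, $\Omega^2_{\mathbb P^4}(2)$, or a spinor bundle. Thus $\det\mathcal S=\mathcal O(-r/2)$, and $H^1(Y,\mathcal S(1))=0$ by Bott's theorem [B].

**Lemma 7.**

*(i) No nonzero quintic vanishes to order three along $\Sigma$, except in the elliptic case. There such quintics form a space of dimension at most one.*

*(ii) Every section of the pullback of $\mathcal B(2)$ to $\Gamma_W$ has the form $h(y)\cdot y$, with $h\in\operatorname{Hom}(N,T)$.*

*Proof.* For a vector bundle $\mathcal F$ on $Y$, the bundle $\mathcal F\otimes\mathcal O(-i,0)$ on $\Gamma$ is acyclic when $0<i<r$. For $j\ge0$,
$$H^{k}(\Gamma,\mathcal F\otimes\mathcal O(-r-j,0))=H^{k-r+1}(Y,\mathcal F\otimes S^j\mathcal S\otimes\det\mathcal S).$$
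The subvariety $\Gamma_W$ is cut out by $c$ sections of $\mathcal O(1,0)$. Its Koszul resolution gives
$$h^0(\Gamma_W,\mathcal O(-1,3))\le\sum_{i=0}^c\binom ci\,h^i(\Gamma,\mathcal O(-1-i,3)).$$
It also shows that sections of $\mathcal B(2)$ on $\Gamma_W$ extend to $\Gamma$ provided that
$$H^i(\Gamma,\mathcal B\otimes\mathcal O(-i,2))=0\quad\text{for }1\le i\le c.$$
A section on $\Gamma$ comes from $Y$, and it has the form in (ii) because $H^1(\mathcal S(1))=0$.

If $c\le r-2$, all these groups vanish. In the elliptic case the only nonzero one is $H^5(\Gamma,\mathcal O(-6,3))=H^0(Y,\mathcal O)$, which occurs once in the sum.

For the Cayley plane, it remains to show that on $Q^8$
$$H^j(S^j\mathcal S(-1))=0\quad(0\le j\le3),\qquad H^{j+1}(\mathcal B\otimes S^j\mathcal S(-2))=0\quad(0\le j\le2).$$
Twists are applied after symmetric powers. In the usual coordinates for $D_5$, the bundles $\mathcal O(1)$, $\mathcal S$ and $\mathcal B$ have weights $(1,0,0,0,0)$, $\frac12(-1,1,1,1,1)$ and $\frac12(-1,1,1,1,-1)$. We list the weights of the irreducible summands, shifted by $\rho=(4,3,2,1,0)$.

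| bundle | shifted weights |
|---|---|
| $\mathcal O(-1)$ | $(3,3,2,1,0)$ |
| $\mathcal S(-1)$ | $\frac12(5,7,5,3,1)$ |
| $S^2\mathcal S(-1)$ | $(2,4,3,2,1),\ (2,3,2,1,0)$ |
| $S^3\mathcal S(-1)$ | $\frac12(3,9,7,5,3),\ \frac12(3,7,5,3,1)$ |
| $\mathcal B(-2)$ | $\frac12(3,7,5,3,-1)$ |
| $\mathcal B\otimes\mathcal S(-2)$ | $(1,4,3,2,0),\ (1,4,2,1,0)$ |
| $\mathcal B\otimes S^2\mathcal S(-2)$ | $\frac12(1,9,7,5,1),\ \frac12(1,9,5,3,1),\ \frac12(1,7,5,3,-1)$ |

By Bott's theorem, a summand is acyclic if two entries have the same absolute value. The only other weight is $(1,4,3,2,0)$. It contributes only to $H^3$, whereas the group needed for that bundle is $H^2$. ∎

**Comparing two graphs.** For a germ $f:(W,0)\to N$, let $Q_f(x)$ be the quadratic map $u\mapsto\frac12\partial_u^2f(x)$. This is the second fundamental form of the graph. For any quadratic map $Q:W\to N$, define
$$\mu(Q):W^*\otimes N^*\to S^3W^*,\qquad \ell\otimes\eta\mapsto\ell\,(\eta\circ Q).$$
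Call $f$ *admissible* if $f=q+O(|x|^3)$ and $\mu(Q_f(x))$ has constant rank near $0$.

For a homogeneous map $F:W\to N$ of degree $d\ge3$, consider the following two conditions, required for all $v\in\hat\Sigma$ and $w\in W$:
$$v\cdot F(v,v,w,\dots,w)=0,\tag{1}$$
$$F(v,v,v,w,\dots,w)=0.\tag{2}$$
By polarization, each condition passes to the derivatives of $F$ of degree at least three.

**Lemma 8.** *If $f\ne g$ are admissible, the lowest term $F$ of $f-g$ satisfies (1).*

*Proof.* Fix $w$. The curves $s\mapsto\mu(Q_f(sw))$ and $s\mapsto\mu(Q_g(sw))$ start at $\mu(q)$ and lie in the manifold of linear maps of the same rank. Their difference is $s^{d-2}\mu(Q_F(w))+O(s^{d-1})$. Hence $\mu(Q_F(w))$ is tangent to that manifold at $\mu(q)$. This means that it maps $\ker\mu(q)$ into $\operatorname{im}\mu(q)=I_3(\Sigma)$.

By (a), the components of $x\cdot y$ lie in $\ker\mu(q)$. So the cubic map $x\mapsto x\cdot F(x,x,w,\dots,w)$ vanishes on $\hat\Sigma$. ∎

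**Lemma 9.** *If $c\le c(Z)$, then (1) implies (2).*

*Proof.* After taking derivatives, we may assume $d=3$. Differentiate $v\cdot F(v)=0$ along a vector $u$ tangent to $\hat\Sigma$ at $v\neq0$. By (1), we obtain $u\cdot F(v)=0$. So (a) gives
$$F(v)\in\mathbb Cq(u)\quad\text{whenever }u\in T_v\hat\Sigma\text{ and }q(u)\ne0.\tag{3}$$

Suppose that $\dim\Sigma\ge2$. For a curve $v(s)$ in $\hat\Sigma$ we have $q(v')=-q(v,v'')$, and $q(v,\cdot)$ is injective on $W/T_v\hat\Sigma$. So the components of $q$ on $T_v\hat\Sigma$ span $|II_\Sigma|$.

If $F$ does not vanish on $\hat\Sigma$, then (3) shows that $|II_\Sigma|$ is spanned by one quadric at a general point. The Gauss map of a smooth nonlinear variety is finite [Z], so this quadric has rank $\dim\Sigma\ge2$. No cubic prolongs such a quadric. By Lemma 6, $\Sigma$ is then a hypersurface in $\mathbb PW$, which is false.

The only remaining case is $(\mathbb{OP}^2,9)$. Here $\Sigma$ is a curve with $K_\Sigma=\mathcal O(1)$, by adjunction. Restricting $q$ to tangent lines defines a map $(T\Sigma(-1))^{\otimes2}\to N\otimes\mathcal O_\Sigma$. It vanishes nowhere, since a tangent line on which $q$ vanished would lie in $\Sigma$. By (3), $F|_\Sigma$ is a section of
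$$(T\Sigma(-1))^{\otimes2}\otimes\mathcal O(3)=K_\Sigma^{-1},$$
so it is zero. ∎

**Proposition 10.** *Suppose that $F$ satisfies (1) and (2).*

- *If $d=3$, then $F(x)=2q(x,h(q(x)))+\lambda(x)q(x)$ for some $h\in\operatorname{Hom}(N,T)$ and $\lambda\in W^*$.*
- *If $d=4$, then $F(x)=\eta(q(x))\,q(x)$ for some $\eta\in N^*$.*
- *If $d\ge5$, then $F=0$.*

*Proof.* Put $G(x)=x\cdot F(x)$. By (2), for $v\in\hat\Sigma$,
$$F(v+w)=\tbinom d2F(v,v,w,\dots,w)+O(|w|^{d-1}).$$
So $F$ vanishes to order $d-2$ along $\Sigma$, and by (1), $G$ vanishes to order $d-1$.

We will use the following observation. If a polynomial map $F'$ satisfies $x\cdot F'(x)=0$ on $W$, then $F'=\varphi q$ for a polynomial $\varphi$. Indeed, (a) defines $\varphi$ as a regular function off $\hat\Sigma$, which has codimension at least two.

*Degree three.* Let $R$ be a quadric containing $Y$. At $v\in\hat\Sigma\setminus0$, the linear terms of $q(v+w)$ and $F(v+w)$ lie in the linear space $\{y:v\cdot y=0\}$. By (b), $R$ vanishes on this space. So the quintic $R(q(x),F(x))$ vanishes to order three along $\Sigma$, and it is zero by Lemma 7(i). In the elliptic case $Y=\mathbb PN$, and there is no $R$ to consider.

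By (c), it follows that $F(x)\in q(x,T)$ for $x\notin\hat\Sigma$. By (a), $G(x)\in T\cdot q(x)$. Now $G$ is a quartic vanishing to order two along $\Sigma$, so it is a section of $P\otimes\mathcal O(0,2)$ on $\Gamma_W$. It lies in the subbundle $\mathcal B(2)$ on a dense set, hence everywhere.

By Lemma 7(ii), we can write $G(x)=-h(q(x))\cdot q(x)$. By (a), this equals $x\cdot2q(x,h(q(x)))$. Apply the observation to $F-2q(x,h(q(x)))$.

*Degree four.* Here $G$ is a quintic vanishing to order three along $\Sigma$. Outside the elliptic case it is zero. In the elliptic case $G(x)=\Delta(x)b$, with $\Delta$ a quintic and $b\in U$. The covector $q(x)$ annihilates every $x\cdot y$, and the values of $q|_W$ span $U^*$. So $G=0$ in this case too.

Thus $F=\varphi q$ for a quadric $\varphi$. Since $F$ vanishes to order two along $\Sigma$ and $q$ only to order one, we have $\varphi\in I_2(\Sigma)$.

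*Higher degrees.* If $d=5$, then $F$ vanishes to order three along $\Sigma$, so it is zero outside the elliptic case. In that case $F=\Delta(x)y_0$ with $y_0\in N$. By the result for degree four, each $(\partial_w\Delta)y_0$ is a multiple of $q$, which forces $F=0$. The case $d>5$ follows by taking derivatives. ∎

**Proof of Theorem 1.** A cubic prolonging $I_2(\Sigma)$ would vanish to order two along $\Sigma$. Its products with $I_2(\Sigma)$ would then contradict Lemma 7(i). By Lemma 6, $X$ is therefore, near the given point, the graph of a map $f:W\to N$ in $\mathbb P(\mathbb C\oplus W\oplus N)$, with $f=q+O(|x|^3)$. Since the point is general, $f$ is admissible.

For $h\in\operatorname{Hom}(N,T)$, $\lambda\in W^*$ and $\eta\in N^*$, define a linear embedding
$$\mathbb C\oplus W\oplus N\to\mathbb C\oplus T\oplus N,\qquad(t,x,y)\mapsto(t-\lambda(x)-\eta(y),\ x+h(y),\ y).$$
It is transverse to $Z$ at $[1:0:0]$. Near this point the preimage of $Z$ is given by
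$$(1-\lambda(x)-\eta(y))\,y=q(x+h(y)).$$
This is the graph of a map
$$g_{h,\lambda,\eta}=q+\big[2q(x,h(q))+\lambda q\big]+\big[\eta(q)q+R_{h,\lambda}\big]+O(|x|^5),$$
where the quartic $R_{h,\lambda}$ does not depend on $\eta$. Transversality to $\mathcal C$ is an open condition, so this graph has type $(Z,c)$ at all nearby points. Hence $g_{h,\lambda,\eta}$ is admissible.

By Lemmas 8 and 9, Proposition 10 applies to the lowest term of each nonzero difference $f-g_{h,\lambda,\eta}$. Comparing $f$ with $g_{0,0,0}$, we find $h,\lambda$ such that $f-g_{h,\lambda,0}=O(|x|^4)$. Comparing again, we find $\eta$ such that $f-g_{h,\lambda,\eta}=O(|x|^5)$. Then $f=g_{h,\lambda,\eta}$. ∎

**Proof of Theorem 2.** There are three cases.

*$Z=G(2,m)$ and $c\ge3$.* The section $\Sigma$ is a smooth rational normal scroll $S(a_1,\dots,a_k)$, with $k=m-2-c$ and $\sum a_i=m-2$. Let $z_{i,j}$, $0\le j\le a_i$, be the usual coordinates. Form the matrix with columns $(z_{i,j},z_{i,j+1},z_{i,j+2})^t$ for $0\le j\le a_i-2$.

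This matrix has $c\ge3$ columns and has rank at most one on $\Sigma$. Its first $3\times3$ minor $C$ is nonzero and prolongs $I_2(\Sigma)$. The graph of $(q|_W,C)$ has the required second fundamental form, and its span is too large for a linear section.

*$Z=G(2,5)$ and $c=2$.* Here $\Sigma$ is a twisted cubic. Let $X^4\subset\mathbb P^7$ be the graph
$$\begin{aligned}
y_1&=x_0x_2-x_1^2+x_0^3,\\
y_2&=x_0x_3-x_1x_2+2x_0^2x_1,\\
y_3&=x_1x_3-x_2^2+x_0x_1^2+\tfrac32x_0^4 .
\end{aligned}$$
At each point the three Hessians are independent, and they vanish on the twisted cubic
$$v=(1,\ t,\ t^2-3x_0,\ t^3-7x_0t-2x_1).$$
But $\partial_v^3y_1=6$, so these asymptotic lines do not lie on $X$. A linear section of $Z$ contains its asymptotic lines, because $Z$ is cut out by quadrics.

*$Z=\mathbb S_5$ and $c=5$.* Here $\Sigma$ is an elliptic normal quintic. Choose a solution $\beta(s)$ of $\ddot\beta=-24\beta^2$ such that the curve
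$$E_s:\quad\zeta^2=\xi^3+3\beta\xi+\tfrac12\dot\beta$$
is isomorphic to $\Sigma$ at $s=0$. Choose a $\mathbb C^2$-valued solution of $\ddot\chi=-\frac{11}{25}\beta\chi$ with $\chi,\dot\chi$ independent.

Let $V'=\mathbb C^2\otimes\langle e_0,e_2,e_3\rangle$ and $V''=\langle f_0,\dots,f_4\rangle$. Define operators on $V'\oplus V''$ as follows, with all unlisted values zero:
$$\begin{aligned}
L_0&:\ e_j\mapsto je_j,\quad f_j\mapsto(j-\tfrac15)f_j,\\
L_1&:\ e_2\mapsto e_3,\quad f_0\mapsto f_1,\quad f_1\mapsto f_2,\quad f_2\mapsto\tfrac{12}5f_3,\quad f_3\mapsto\tfrac15f_4,\\
L_2&:\ e_0\mapsto e_2,\quad f_0\mapsto\tfrac52f_2,\quad f_1\mapsto f_3,\quad f_2\mapsto-\tfrac45f_4,\\
L_3&:\ e_0\mapsto e_3,\quad f_0\mapsto5f_3,\quad f_1\mapsto f_4 .
\end{aligned}$$
They span a Lie algebra whose nonzero brackets are $[L_0,L_j]=jL_j$ and $[L_1,L_2]=L_3$. Let $X\subset\mathbb P^{10}$ be swept out by the corresponding local group acting on the curve
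$$p(s)=\chi e_0-\tfrac5{11}\dot\chi e_2+f_0-\tfrac5{38}\beta f_4 .$$
The affine tangent space at $p$ is spanned by $p$ and the vectors
$$\begin{gathered}
\dot p=\dot\chi e_0+\tfrac15\beta\chi e_2-\tfrac5{38}\dot\beta f_4,\qquad L_0p=-\tfrac{10}{11}\dot\chi e_2-\tfrac15f_0-\tfrac12\beta f_4,\\
L_1p=-\tfrac5{11}\dot\chi e_3+f_1,\qquad L_2p=\chi e_2+\tfrac52f_2,\qquad L_3p=\chi e_3+5f_3 .
\end{gathered}$$
It projects isomorphically to $V'$. So $X$ is a smooth fivefold near $[p(0)]$, and we may identify its normal space with $V''$.

The second fundamental form is $(z\frac d{ds}+\sum v_iL_i)^2p$ modulo the tangent space. Its coefficients are
$$\begin{aligned}
f_0&:\ \tfrac{11}{25}(v_0^2-zv_2+\beta z^2),\\
f_1&:\ \tfrac{22}5(zv_3-v_0v_1),\\
f_2&:\ v_1^2-v_0v_2-2\beta zv_0-\tfrac12\dot\beta z^2,\\
f_3&:\ 2(v_1v_2-v_0v_3-\beta zv_1),\\
f_4&:\ 2(v_1v_3-v_2^2)-\dot\beta zv_0-\tfrac1{10}\beta\,(11zv_2+9v_0^2-31\beta z^2).
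\end{aligned}$$
These five quadrics are independent. They vanish at
$$(z,v_0,v_1,v_2,v_3)=(1,\ \xi,\ \zeta,\ \xi^2+\beta,\ \xi\zeta),\qquad(\xi,\zeta)\in E_s .$$
This is an embedding of $E_s$ by a complete linear system of degree five. All such embeddings of a given elliptic curve are projectively equivalent, and their images are the transverse curve sections of $G(2,5)$. So $X$ has type $(\mathbb S_5,5)$ everywhere, and $|II|\simeq I_2(\Sigma)$ at $s=0$.

It remains to show that $X$ is not locally cut out by quadrics. The space of quadrics containing $X$ is stable under $L_0$. The eigenvalues of $L_0$ on $S^2V'^*$, $V'^*\otimes V''^*$ and $S^2V''^*$ lie in three distinct classes modulo $\mathbb Z$, so this space splits accordingly.

The projection $\hat X\to V'$ is a submersion. So is $\hat X\to V''$ wherever $\dot\beta\ne0$, and $\beta$ is not constant because $E_0$ is smooth. Hence every quadric containing $X$ lies in $V'^*\otimes V''^*$. The common zero set of these quadrics is stable under rescaling $V''$. But the tangent space of $\hat X$ meets $V''$ trivially, so $\hat X$ is not open in that zero set. ∎

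**Proof of Theorem 3.** The condition is necessary because linear sections contain their asymptotic lines. For sufficiency, we repeat the proof of Theorem 1 with the following replacement for Lemma 9.

Let $f$ define $X$, let $g=g_{h,\lambda,\eta}$, and let $F$ be the lowest term of $f-g$, of degree $d$. We must prove (2). Fix $w\in W$ and $v\in\hat\Sigma\setminus0$, and let $e$ be the codimension of $\Sigma$ in $\mathbb PW$. Choose $e$ components of $q|_W$ with independent differentials at $v$, and an affine $e$-plane through $v$ transverse to $\hat\Sigma$.

The same components of $Q_f(sw)$ have a unique zero $v_f(s)$ in this plane near $v$. The base schemes of the $Q_f(sw)$ have constant Hilbert polynomial, so they form a flat family. By dimension, this family agrees near $v$ with the smooth zero set of the chosen components. Thus $v_f(s)$ is an asymptotic direction. Define $v_g(s)$ in the same way.

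Since $Q_f(sw)-Q_g(sw)=O(s^{d-2})$, we have $v_f-v_g=O(s^{d-2})$. Therefore
$$0=\partial_{v_f}^3f(sw)-\partial_{v_g}^3g(sw)=d(d-1)(d-2)\,s^{d-3}F(v,v,v,w,\dots,w)+O(s^{d-2}),$$
which proves (2). ∎

**Proof of Theorem 4.** We use twice the standard fact that the scheme of lines through a general point of a smooth variety is smooth.

*The listed varieties are rigid.* For those in (1), see [L1, L2]. Let $Z$ be $G(2,5)$ or $\mathbb S_5$. Its dual variety $Z^*$ consists of the decomposable two-forms or the pure spinors. The complement of $Z^*$ is a single orbit, and $Z^*\cap\mathbb PT^*=\mathcal C^*$.

At a general point of a smooth hyperplane section, the scheme of lines is a smooth hyperplane section of $\mathcal C$. So the type is $(Z,1)$. By the proof of Theorem 1, any patch of this type is cut out on $Z$ by a hyperplane $\alpha(x)+\gamma(y)=0$ with $[\alpha]\notin\mathcal C^*$.

The automorphisms $(t,x,y)\mapsto(t,sx,s^2y)$ of $Z$ degenerate this hyperplane to $\alpha(x)=0$, which is not in $Z^*$. Since $Z^*$ is closed and invariant, the original hyperplane lies in the open orbit. This proves rigidity.

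*There are no others.* Let $M$ be rigid and not linear. We now write $q:W\to N$ for its second fundamental form at a general point, with $N$ spanned by the values of $q$. The graph of $q$ has this second fundamental form everywhere, so $M$ is its closure. Also, $|II|$ contains no square $\ell^2$, since $\ell^3$ would prolong it. The reduction that follows is the one used in [FH, §7].

The images of affine lines in $W$ join two general points of $M$ by a conic. By [IR, Theorem 2.2], a smooth linearly normal variety with this property either has Picard group generated by $\mathcal O(1)$ or is one of the following:

- $v_2(\mathbb P^n)$, or its projection from the span of $v_2(\mathbb P^k)$ with $0\le k\le n-2$;
- a hyperplane section of $\mathbb P^a\times\mathbb P^b$ with $a,b\ge2$;
- $\mathbb P^a\times\mathbb P^b$.

In the first case, $|II|$ consists of all quadrics through a proper, possibly empty, linear subspace. In the second, the tangent space has an equation $\ell_1+\ell_2=0$, with one term from each factor, and $\ell_1\ell_2=-\ell_1^2$ belongs to $|II|$. Both systems contain squares, so these cases do not occur. In the third case $a,b\ge2$, by [LR1] and because quadrics are not rigid.

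Now suppose that $\mathcal O(1)$ generates $\operatorname{Pic}M$, and let $B\subset\mathbb PW$ be the base scheme of $q$. It is the scheme of lines through a general point, so it is smooth. It is nonempty, since otherwise $[t:x]\mapsto[t^2:tx:q(x)]$ would be a finite birational morphism onto $M$, hence an isomorphism pulling $\mathcal O(1)$ back to $\mathcal O(2)$.

Each component $B_i$ of $B$ gives a different prime divisor in the complement of the graph, namely the closure of
$$\{[0:v:y]:\ v\in\hat B_i\setminus0,\ y\in q(v,W)\}.$$
The graph is an affine space, so these divisors are independent in $\operatorname{Pic}M$. Hence $B$ is irreducible.

Under these conditions on $M$ and $B$, Fu and Hwang [FH, Theorems 1.1 and 2.15] prove that $B$ is one of the following:

- a quadric, or one of the varieties $\mathcal C$;
- a smooth linear section of $\mathbb P^1\times\mathbb P^2$ of codimension at most two;
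- a smooth linear section of $G(2,5)$ of codimension at most three.

They also prove that $|II|=I_2(B)$ unless $M$ is a nontrivial isomorphic projection of some $G(2,m)$. Linear normality excludes that possibility.

Quadrics are not rigid, and type $(G(2,5),2)$ is not rigid by Theorem 2. It remains to exclude the types $(\mathbb S_5,2)$ and $(\mathbb S_5,3)$. In these cases $M$ contains $\mathbb PN=\mathbb P^4$. Smooth sections of $G(2,5)$ of a fixed codimension $c\le3$ are projectively equivalent (see [FH, §2]). So a general section of $\mathbb S_5$ of codimension $c$ has the same second fundamental form as $M$. For $c\ge2$ such a section contains no $\mathbb P^4$, by [FH, Remark 2.13]. Hence $M$ is not rigid. ∎
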